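# A short proof that circular Hessenberg pairs satisfy the tridiagonal relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** J.-H. Lee conjectured in 2022 that every circular Hessenberg pair satisfies the tridiagonal relations. Nomura and Terwilliger proved this in 2026, by an argument that they describe as not elementary. We give a short, self-contained proof, valid over every field. We choose the three parameters of the first relation so that it holds on a single eigenvector, and observe that it then holds everywhere. The method also gives the Askey–Wilson relations, under a weaker hypothesis.

## 1. Introduction

Let $\mathbb F$ be any field and let $V$ be a vector space over $\mathbb F$ of dimension $d+1$, where $d\ge 2$. Rows and columns of matrices are indexed by $0,\dots,d$, and $[X,Y]=XY-YX$.

A matrix is *Hessenberg* if its entries below the subdiagonal are zero and its subdiagonal entries are nonzero. A Hessenberg matrix is *quasi-circular* if all entries above the superdiagonal are zero, except possibly the $(0,d)$-entry. It is *circular* if, in addition, the $(0,d)$-entry is nonzero.

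Linear maps $A,B\colon V\to V$ form a *Hessenberg pair* [1] if $V$ has bases $u_0,\dots,u_d$ and $v_0,\dots,v_d$ such that

$$
Au_j=\theta_ju_j,\quad Bu_j=\sum_i b_{ij}u_i,\qquad\qquad
Bv_j=\theta^*_jv_j,\quad Av_j=\sum_i a_{ij}v_i,
$$

where $\theta_j,\theta_j^*\in\mathbb F$ and the matrices $(a_{ij})$ and $(b_{ij})$ are Hessenberg. The pair is *circular* [2] if the bases can be chosen so that both matrices are circular. These definitions are symmetric in $A$ and $B$. The map $B$ is usually written $A^*$.

**Theorem 1** (Nomura–Terwilliger [3]; conjectured in [2, Conjecture 2.13]). *Let $A,B$ be a circular Hessenberg pair. Then there exist $\beta,\gamma,\gamma^*,\varrho,\varrho^*\in\mathbb F$ such that*

$$
[A,\;A^2B-\beta ABA+BA^2-\gamma(AB+BA)-\varrho B]=0, \tag{TD1}
$$

$$
[B,\;B^2A-\beta BAB+AB^2-\gamma^*(BA+AB)-\varrho^*A]=0. \tag{TD2}
$$

These are the *tridiagonal relations*. In [3] the theorem is phrased for circular Hessenberg *systems*, that is, pairs together with the two orderings of eigenspaces. The two statements are equivalent.

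### Previous work

Terwilliger [5, Theorem 1.12] proved the tridiagonal relations for Leonard pairs, where both matrices are irreducible tridiagonal. Godjali [1] classified Hessenberg systems. Lee [2] classified the circular ones that satisfy the tridiagonal relations.

The only previous proof of Theorem 1 that I know of is the one in [3]. It uses the bidiagonal form of a Hessenberg pair from [1] and a criterion from [5], and it treats $d=2$ and $d=3$ by explicit calculation. For $d\ge4$ it argues by contradiction. It derives a relation of degree four in $A$, and obtains a recurrence for the $\theta_i^*$ from weighted walks in a directed graph. It then solves the recurrence in five cases, depending on the characteristic and on a parameter, and evaluates two families of $5\times5$ determinants.

The sequel [4], which builds on [3], shows that a Hessenberg pair satisfies the tridiagonal relations if and only if both matrices are quasi-circular.

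### What is new

The main contribution is the proof of Theorem 1 in Section 2. It is direct, treats all $d\ge3$ and all fields at once, and uses only basic linear algebra. The new idea, in Steps 2 and 3, is to impose (TD1) on the single vector $v_0$ and deduce it on all of $V$. The distinctness of the eigenvalues [1, Lemma 2.1] and the use of the polynomial $P$ below [5] are standard. We prove what we need of both.

Section 3 is not needed for Theorem 1. It shows that if $d\ge3$ and $(b_{ij})$ is quasi-circular, then the single condition $a_{02}=0$ already implies the tridiagonal relations, and even the Askey–Wilson relations.

## 2. Proof of Theorem 1

Put $C=A^2BA-ABA^2$. The left side of (TD1) expands to

$$
T=[A^3,B]-(\beta+1)\,C-\gamma\,[A^2,B]-\varrho\,[A,B]. \tag{1}
$$

If $d=2$, take $\beta=-1$. By the Cayley–Hamilton theorem, $A^3-\gamma A^2-\varrho A$ is a scalar for suitable $\gamma,\varrho$, so $T=0$. The same argument gives (TD2).

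From now on let $d\ge3$. Then $a_{02}=0$.

### Step 1. The eigenvalues are distinct, and $v_0$ has no zero coordinate in the basis $(u_i)$.

Since $(a_{ij})$ is Hessenberg, for $0\le k\le d$ we have

$$
A^kv_0\in c_kv_k+\operatorname{span}(v_0,\dots,v_{k-1}),\qquad c_k=a_{10}a_{21}\cdots a_{k,k-1}\ne0. \tag{2}
$$

So $v_0,Av_0,\dots,A^dv_0$ is a basis of $V$. Write $v_0=\sum_i x_iu_i$. Then $A^kv_0=\sum_i x_i\theta_i^ku_i$, so the matrix $(x_i\theta_i^k)_{i,k}$ is invertible. It therefore has no zero row and no two proportional rows. Hence every $x_i$ is nonzero and the $\theta_i$ are distinct. By symmetry, the $\theta^*_i$ are distinct.

### Step 2. There exist $\beta,\gamma,\varrho$ such that $Tv_0=0$.

Let $W=\operatorname{span}(v_1,v_2,v_3)$. By (2), for $k=1,2,3$ the vector

$$
[A^k,B]v_0=(\theta_0^*I-B)A^kv_0
$$

lies in $\operatorname{span}(v_1,\dots,v_k)$, and its $v_k$-coefficient is $c_k(\theta^*_0-\theta^*_k)\neq0$.

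The $v_i$-coefficient of $Cv_0$ is $\sum_{j,k}a_{ij}a_{jk}a_{k0}(\theta_k^*-\theta_j^*)$. A nonzero term needs $k\le1$, $j\le k+1$ and $j\ne k$, so $(j,k)$ is $(1,0)$, $(0,1)$ or $(2,1)$. The coefficient is therefore

$$
c_1(\theta_0^*-\theta_1^*)(a_{i1}a_{00}-a_{i0}a_{01})+c_2(\theta_1^*-\theta_2^*)\,a_{i2}.
$$

This vanishes for $i>3$, and it vanishes for $i=0$ because $a_{02}=0$. So $Cv_0\in W$. Its $v_3$-coefficient is $c_3(\theta_1^*-\theta_2^*)\ne0$.

Thus $[A,B]v_0$, $[A^2,B]v_0$, $Cv_0$ are triangular with respect to $v_1,v_2,v_3$, and form a basis of $W$. Expanding $[A^3,B]v_0\in W$ in this basis gives, by (1), scalars $\beta,\gamma,\varrho$ with $Tv_0=0$. Comparing $v_3$-coefficients shows that

$$
\beta+1=\frac{\theta_0^*-\theta_3^*}{\theta_1^*-\theta_2^*}. \tag{3}
$$

### Step 3. For these scalars, $T=0$.

Define the symmetric polynomial

$$
P(s,t)=s^2-\beta st+t^2-\gamma(s+t)-\varrho .
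$$

In the basis $(u_i)$, where $A$ is diagonal, the entries of $T$ are

$$
T_{ij}=(\theta_i-\theta_j)\,P(\theta_i,\theta_j)\,b_{ij}. \tag{4}
$$

So only the entries $T_{i,i-1}$, $T_{i,i+1}$ and $T_{0d}$ can be nonzero.

Suppose that $T\ne0$, and let row $i$ be its last nonzero row. If $i<d$, then $T_{i+1,i}=0$. Since $b_{i+1,i}\ne0$, this forces $P(\theta_{i+1},\theta_i)=0$, and so $T_{i,i+1}=0$ by the symmetry of $P$.

Row $i$ therefore has exactly one nonzero entry, namely $T_{i,i-1}$ if $i>0$ and $T_{0d}$ if $i=0$. Since every $x_j$ is nonzero, $\sum_jT_{ij}x_j\ne0$. This contradicts $Tv_0=0$. Hence $T=0$, which is (TD1).

### Step 4. The second relation holds with the same $\beta$.

Apply Steps 1–3 with $A$ and $B$ interchanged. This gives (TD2) with a scalar $\beta^*$ in place of $\beta$, where, by (3),

$$
\beta^*+1=\frac{\theta_0-\theta_3}{\theta_1-\theta_2}.
$$

Since $T=0$, (4) gives $P(\theta_i,\theta_{i-1})=0$ for $1\le i\le d$. So for $i=1,2$, the distinct scalars $\theta_{i-1}$ and $\theta_{i+1}$ are the two roots of the monic quadratic $P(s,\theta_i)$. Summing the roots gives

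$$
\theta_0+\theta_2=\beta\theta_1+\gamma,\qquad \theta_1+\theta_3=\beta\theta_2+\gamma .
$$

Subtracting gives $\theta_0-\theta_3=(\beta+1)(\theta_1-\theta_2)$. Hence $\beta^*=\beta$, and Theorem 1 is proved. ∎

## 3. A stronger statement

The *Askey–Wilson relations*, which go back to Zhedanov [7], are

$$
A^2B-\beta ABA+BA^2-\gamma(AB+BA)-\varrho B=\gamma^*A^2+\omega A+\eta I, \tag{AW1}
$$

$$
B^2A-\beta BAB+AB^2-\gamma^*(BA+AB)-\varrho^*A=\gamma B^2+\omega B+\eta^*I. \tag{AW2}
$$

Terwilliger and Vidunas [6] proved them for Leonard pairs.

**Theorem 2.** *Let $A,B$ be a Hessenberg pair with $d\ge3$, and assume that $(b_{ij})$ is quasi-circular. The following are equivalent.*

*(a) $a_{02}=0$.*

*(b) (AW1) and (AW2) hold for some $\beta,\gamma,\gamma^*,\varrho,\varrho^*,\omega,\eta,\eta^*\in\mathbb F$.*

*(c) (TD1) and (TD2) hold for some $\beta,\gamma,\gamma^*,\varrho,\varrho^*\in\mathbb F$.*

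*(d) $(a_{ij})$ is quasi-circular.*

The equivalence of (c) and (d) is due to Nomura and Terwilliger [4], and is reproved here.

**Proof.** (a) ⇒ (b). Steps 1–3 used only that $(a_{ij})$ is Hessenberg with $a_{02}=0$ and that $(b_{ij})$ is quasi-circular. So there are $\beta,\gamma,\varrho$ for which the left side $X$ of (AW1) commutes with $A$.

We use the following observation twice. *If $Z$ commutes with $A$ and $Zv_0\in\operatorname{span}(v_0,\dots,v_m)$, then $Z=f(A)$ for a polynomial $f$ of degree at most $m$.* Indeed, by (2) there is such an $f$ with $Zv_0=f(A)v_0$. Then $Z-f(A)$ kills every basis vector $A^kv_0$.

Since $Xv_0\in\operatorname{span}(v_0,v_1,v_2)$, we get $X=\gamma^*A^2+\omega A+\eta I$ for some $\gamma^*,\omega,\eta$. This is (AW1). Now put

$$
Y=B^2A-\beta BAB+AB^2-\gamma^*(BA+AB)-\gamma B^2-\omega B .
$$

The commutators $[A,Y]$ and $[X-\gamma^*A^2-\omega A,\;B]$ both expand to

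$$
[A^2,B^2]-\beta(ABAB-BABA)-\gamma[A,B^2]-\gamma^*[A^2,B]-\omega[A,B].
$$

The second commutator is $[\eta I,B]=0$, so $Y$ commutes with $A$. Since $Yv_0\in\operatorname{span}(v_0,v_1)$, we get $Y=\varrho^*A+\eta^*I$ for some $\varrho^*,\eta^*$. This is (AW2).

(b) ⇒ (c). The right side of (AW1) commutes with $A$, and the right side of (AW2) commutes with $B$.

(c) ⇒ (d). Let $P^*(s,t)=s^2-\beta st+t^2-\gamma^*(s+t)-\varrho^*$. In the basis $(v_i)$, relation (TD2) reads

$$
(\theta_i^*-\theta_j^*)\,P^*(\theta_i^*,\theta_j^*)\,a_{ij}=0\qquad(0\le i,j\le d).
$$

The subdiagonal entries of $(a_{ij})$ are nonzero, so for $0<k<d$ the roots of $P^*(s,\theta_k^*)$ are exactly $\theta^*_{k-1}$ and $\theta^*_{k+1}$. Suppose that $a_{ij}\ne0$ with $j>i+1$. Then $P^*(\theta_i^*,\theta_j^*)=0$, so neither $i$ nor $j$ lies strictly between $0$ and $d$. Hence $(i,j)=(0,d)$.

(d) ⇒ (a). This holds because $d\ge3$. ∎

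## References

[1] A. Godjali, Thin Hessenberg pairs, *Linear Algebra Appl.* 432 (2010), 3231–3249.

[2] J.-H. Lee, Circular Hessenberg pairs, *Linear Algebra Appl.* 655 (2022), 202–235; arXiv:2209.02194.

[3] K. Nomura and P. Terwilliger, Circular Hessenberg pairs and the tridiagonal relations, arXiv:2607.05688 (2026).

[4] K. Nomura and P. Terwilliger, Variations on a circular Hessenberg pair, arXiv:2607.16964 (2026).

[5] P. Terwilliger, Two linear transformations each tridiagonal with respect to an eigenbasis of the other, *Linear Algebra Appl.* 330 (2001), 149–203.

[6] P. Terwilliger and R. Vidunas, Leonard pairs and the Askey–Wilson relations, *J. Algebra Appl.* 3 (2004), 411–426; arXiv:math/0305356.

[7] A. S. Zhedanov, "Hidden symmetry" of Askey–Wilson polynomials, *Theoret. and Math. Phys.* 89 (1991), 1146–1157.
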